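\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\OO{{\mathcal O}}
\def\HH{{\mathcal H}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\EE{{\mathcal E}}
\def\eps{\varepsilon}

\begin{document}

\begin{abstract}
The quasilinear KdV equations describe one-dimensional waves whose dispersion depends on their amplitude. In the Hamiltonian case the conserved quantities control at most the $H^1$ norm, while the local theory has required data in $H^4$. This leaves open whether a smooth solution of bounded amplitude can form a singularity. In this article, we show that on the line it cannot, unless the dispersion degenerates. We prove local well-posedness in $H^k$ for every integer $k \geq 2$, and show that a solution of any size continues as long as its values stay in a compact set on which the dispersion is nondegenerate. Solutions are therefore global, with polynomially bounded $H^2$ norm, whenever the conserved quantities confine them to such a set.
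\end{abstract}

\title{Global Solutions for Quasilinear KdV Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This article concerns the initial value problem for quasilinear KdV equations on the real line, with data of arbitrary size.

Let $\OO \subseteq \R$ be an open interval containing $0$, and let $\kappa, b_1, b_2, b_3 \in C^\infty(\OO)$ with $\kappa > 0$. The equations we study are
\begin{equation}\label{qkdv}
v_t + \kappa(v) v_{xxx} + b_1(v) v_x v_{xx} + b_2(v) v_x^3 + b_3(v) v_x = 0, \qquad v(0) = v_0.
\end{equation}
By a \emph{solution} on an interval $I$ we mean a function $v \in C(I; H^2(\R))$ with values in $\OO$ which satisfies the equation in $H^{-1}$. The class \eqref{qkdv} contains the generalized KdV equations. After subtracting a positive background state, it also contains the Harry Dym equation and the equations of Rosenau-Hyman \cite{RH} and Cooper-Shepard-Sodano \cite{CSS}. It is invariant under $(t,x) \mapsto (-t,-x)$, so we only discuss positive times.

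The local theory for smooth data goes back to Craig-Kappeler-Strauss \cite{CKS}; see also Akhunov-Ambrose-Wright \cite{AAW}. For the Hamiltonian equations described below, Mietka \cite{Mi} proved local well-posedness in $H^k(\R)$ for $k \geq 4$, and Iandoli \cite{Ia} treated more general Hamiltonians on the circle. Some assumption like $\kappa > 0$ is needed, since degenerate dispersion can cause ill-posedness \cite{ASWY}.

Much less is known for large times. The semilinear equations have a global theory, because they can be solved at the regularity of their energy \cite{KPV93}. For variable $\kappa$, three derivatives separate the energy from the local theory. Apart from the integrable examples, we know of no global regularity theorem for these equations, even for small data in Sobolev spaces. For quasilinear Schr\"odinger flows, Ifrim-Tataru \cite{IT3} obtained global solutions for small data under a defocusing assumption.

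The idea which we use to cross this gap has a parallel in the work of Ai \cite{Ai} on gravity water waves. There the symbol of the equation is too rough for its Hamilton flow to be controlled, if it is regarded as a given function. Ai observed that, since the symbol is built from a solution, its worst derivative is an exact derivative along the flow, up to a better remainder. This makes the characteristics bilipschitz. A further gain then comes from local smoothing, that is, from the relative motion of waves with separated frequencies. We show that both observations have counterparts for \eqref{qkdv}, and that together they control smooth solutions using only the $H^1$ norm and the range.

\subsection{Hamiltonian formulation}

Let $F \in C^\infty(\OO)$ with $F(0) = F'(0) = 0$, and set
$$\HH(v) = \int \tfrac12 \kappa(v) v_x^2 + F(v) \, dx, \qquad \MM(v) = \tfrac12 \int v^2 \, dx.$$
The associated flow $v_t = \partial_x (\delta \HH / \delta v)$ is
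\begin{equation}\label{ham}
v_t + \partial_x \left( \kappa(v) v_{xx} + \tfrac12 \kappa'(v) v_x^2 - F'(v) \right) = 0.
\end{equation}
This is \eqref{qkdv} with $b_1 = 2\kappa'$, $b_2 = \frac12 \kappa''$ and $b_3 = -F''$. Its smooth solutions conserve $\HH$ and $\MM$.

\subsection{Reduction to constant dispersion}

We work with a reformulation of \eqref{qkdv} in which the leading coefficient is constant. Define $a$, $\Phi$ and $\Omega$ by
\begin{equation}\label{Phi}
a = \kappa^{\frac13}, \qquad \Phi(0) = 0, \qquad \Phi'(z) = \exp \int_0^z \frac{b_1 - \kappa'}{3\kappa}, \qquad \Omega = \Phi(\OO).
\end{equation}
Given $c, d, \gamma \in C^\infty(\Omega)$, consider the equation
\begin{equation}\label{flat}
\begin{cases}
W_t + W_{yyy} + U W_y = 0, \\
\displaystyle U = c(W) W_y^2 + d(W) + B, \qquad B = \int_{-\infty}^y \gamma(W) W_y^3 \, dy'.
\end{cases}
\end{equation}
Its solutions are understood in the same sense as before, with values in $\Omega$.

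\begin{prop}\label{reduction}
There exist $c, d, \gamma \in C^\infty(\Omega)$ with the following property. For each integer $k \geq 2$ and each $T > 0$, the solutions $v$ of \eqref{qkdv} and the solutions $W$ of \eqref{flat} in $C([0,T]; H^k)$ are in bijection through a change of variables
$$W(t, y(t,x)) = \Phi(v(t,x)), \qquad y_x = \frac{1}{a(v)}, \qquad y(0,0) = 0.$$
This bijection commutes with restriction in time. It is a homeomorphism, as is the map $v_0 \mapsto W_0$ on initial data in $H^k$.

If $v(t)$ takes values in a compact set $K \subset \OO$ and $\|v_x(t)\|_{L^2} \leq R$, then at time $t$, with constants depending on $K$ and $R$,
\begin{equation}\label{equiv}
\|W\|_{L^2} \approx \|v\|_{L^2}, \quad \|W_y\|_{L^2} \approx \|v_x\|_{L^2}, \quad 1 + \|W_{yy}\|_{L^2} \approx 1 + \|v_{xx}\|_{L^2}.
\end{equation}
\end{prop}

\subsection{Local and global well-posedness}

Our first result lowers the regularity needed for the local theory.

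\begin{thm}\label{lwp}
Let $k \geq 2$ be an integer, and let $v_0 \in H^k(\R)$ take values in $\OO$. Then \eqref{qkdv} has a unique maximal solution $v \in C([0,T^*); H^2)$, and $v \in C([0,T^*); H^k)$. For each $T < T^*$, the data to solution map is continuous from a neighborhood of $v_0$ in $H^k$ to $C([0,T]; H^k)$.
\end{thm}

The main result is that the lifespan is governed by the range of $v$ and by $\|v_x\|_{L^2}$.

\begin{thm}\label{main}
Let $v$ be as in Theorem \ref{lwp}, and let $T \leq T^*$. Suppose that on $[0,T)$, $v$ takes values in a compact set $K \subset \OO$ and $\|v_x(t)\|_{L^2} \leq R$. Then for each $\eps > 0$,
\begin{equation}\label{growth}
\|v_{xx}(t)\|_{L^2} \leq C(K,R,\eps) \left( \|v_{xx}(0)\|_{L^2} + (1+t)^{2+\eps} \right), \qquad 0 \leq t < T.
\end{equation}
Further, if $T < \infty$, then $T < T^*$.
\end{thm}

For the Hamiltonian equations, the assumption on $v_x$ is automatic.

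\begin{thm}\label{global}
Let $v$ be a maximal solution of \eqref{ham}. If $v$ takes values in a compact subset of $\OO$ on $[0,T^*)$, then $T^* = \infty$ and $\|v(t)\|_{H^2} \lesssim_\eps (1+t)^{2+\eps}$.
\end{thm}

\begin{cor}\label{examples}
The conclusion of Theorem \ref{global} holds in each of the following cases.
\begin{enumerate}[i)]
\item The data $v_0 \in H^2$ is arbitrary, $\OO = \R$, and for some $0 \leq \theta < 4 + \beta$,
$$\kappa(z) \geq C^{-1} \langle z \rangle^\beta, \qquad F(z) \geq -C z^2 \langle z \rangle^\theta.$$
\item There are $z_- < 0 < z_+$ in $\OO$ and $\omega \in \R$ such that $F_\omega(z) = F(z) + \frac{\omega}{2} z^2$ is nonnegative on $[z_-, z_+]$, and $v_0 \in H^2$ satisfies $z_- < v_0 < z_+$ and
$$\HH(v_0) + \omega \MM(v_0) < 2 \min_\pm \left| \int_0^{z_\pm} \sqrt{2 \kappa F_\omega} \, dz \right|.$$
\end{enumerate}
In particular, for every $\kappa$ and $F$, it holds for all $v_0 \in H^2$ which are small in $H^1$.
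\end{cor}

\begin{rem}
We comment on the scope of these results.
\begin{itemize}
\item No sign condition, spatial weight, or smallness is assumed in Theorems \ref{main} and \ref{global}. By Theorem \ref{lwp}, the global solutions keep all the Sobolev regularity of their data.
\item The assumption on the range in Theorem \ref{global} cannot be dropped, nor can $\theta = 4 + \beta$ be allowed in Corollary \ref{examples}. For $\kappa = 1$ and $F = -z^6/6$, there are smooth solutions which blow up in finite time \cite{MM}.
\item We do not prove well-posedness in $H^1$, and we do not treat the circle. For the Harry Dym equation, $W_y$ solves the modified KdV equation. The threshold $H^{1/4}$ of \cite{KPV93} for that equation corresponds to $v \in H^{5/4}$.
\end{itemize}
\end{rem}

\subsection{Overview of the argument}

The principal symbol of \eqref{qkdv} is $-\zeta^3$, where $\zeta = a\xi$. Write $D = a \partial_x$. Along the Hamilton flow, physical space is traversed by the vector field $\partial_t - 3\zeta^2 D$, and
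$$\frac{d}{dt} \log |\zeta| = \partial_t \log a.$$
The right hand side has the size of $v_{xxx}$, far beyond what the energy controls. We use the equation for $v$ to integrate it. We find that
$$\partial_t \log a = -DY,$$
where $Y$ is an explicit local expression, apart from the antiderivative $B$ of a term of size $v_x^3$. At high frequency, $DY$ is to leading order a derivative along the flow.

In contrast with \cite{Ai}, this identity can be absorbed into a bilipschitz change of variables, so we need no wave packet parametrix. A change of unknown then removes the term $v_x v_{xx}$, and we arrive at \eqref{flat}. Transformations of this kind are classical for integrable equations \cite{CFA}, and the flattening of the dispersion was used for a degenerate KdV equation by Germain, Harrop-Griffiths and Marzuola \cite{GHM}.

A second integration, in the form of a modified energy (compare \cite{Kw}), removes the quartic terms from the time derivative of $\|Q_y\|_{L^2}^2$, where $Q = W_y$. What remains is led by $\int \Gamma(W) Q^3 Q_y^2 \, dy$ for a smooth function $\Gamma$. Let $N$ denote the size of $\|Q_y\|_{L^2}$. Strichartz estimates on short time intervals, as in Koch-Tzvetkov \cite{KT} and Kenig-Koenig \cite{KK}, bound the integral of this term over a unit time by $N^2 (\log N)^{9/2}$. This is not enough to prevent blowup.

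The missing gain comes from local smoothing, together with the fact that the remaining terms have odd degree. The Airy group velocity depends only on $|\xi|$, and an odd number of frequencies of nearly equal modulus cannot sum to zero. So either two of the interacting waves separate quickly, or the coefficient $\Gamma(W)$ is forced to high frequency. Both alternatives gain half a derivative, and the increment becomes $N^{3/2} (\log N)^{9/2}$. We express the separation by a short time bilinear estimate, of the type used for the modified KdV equation in \cite{CHT}.

Section \ref{sec:notation} fixes notation, and Section \ref{sec:reduce} reduces the theorems to two propositions about \eqref{flat}. Section \ref{sec:integrate} integrates the dispersion coefficient and proves Proposition \ref{reduction}. Section \ref{sec:linear} contains the linear estimates. The two propositions are proved in Sections \ref{sec:energy} and \ref{sec:local}. Smooth solutions are constructed in the appendix.

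\section{Notation}\label{sec:notation}

\subsection{Quantities from the reduced equation}

Given a time interval $I$, we abbreviate $L^p L^r = L^p(I; L^r(\R))$. Compact sets $K$ are always intervals containing $0$. A solution of \eqref{flat} is \emph{smooth} if it lies in $C^1(I; H^m)$ for all $m$. The functions $c, d, \gamma$ and their derivatives are evaluated at $W$ unless otherwise indicated. We write
$$Q = W_y, \qquad \sigma = c' + \gamma, \qquad \alpha = 3cQ^2 + d + B,$$
so that
\begin{gather}
Q_t + Q_{yyy} + (UQ)_y = 0, \label{Qeq} \\
U_y = 2cQQ_y + \sigma Q^3 + d'Q, \qquad (UQ)_y = \alpha Q_y + \sigma Q^4 + d'Q^2. \label{Uy}
\end{gather}

\subsection{Frequency decomposition}

Let $0 \leq \varphi \leq 1$ be a smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\mu > 0$, let $S_{\leq \mu}$ be the multiplier with symbol $\varphi(\xi/\mu)$. Set $S_1 = S_{\leq 1}$, and $S_\lambda = S_{\leq \lambda} - S_{\leq \lambda/2}$ for dyadic $\lambda \geq 2$. We will use the elementary bounds
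\begin{equation}\label{elem}
\|(1 - S_{\leq \mu}) f\|_{L^\infty} \lesssim \mu^{-\frac12} \|f_y\|_{L^2}, \qquad \|f\|_{L^\infty}^2 \lesssim \|f\|_{H^{-1}} \|f\|_{H^2}.
\end{equation}

\subsection{A priori quantities}

For a solution $W$ on a compact interval $I$ with $|I| \leq 1$, define
\begin{gather*}
N = 2 + \|Q_y\|_{L^\infty L^2}, \qquad A = 1 + \|Q\|_{L^4 L^\infty}, \\
E(t) = \int Q_y^2 - \tfrac12 c(W) Q^4 \, dy.
\end{gather*}

\section{Reduction to an Energy Estimate}\label{sec:reduce}

In this section we deduce our results from Proposition \ref{reduction} and the two statements below. Both hold for arbitrary $c, d, \gamma \in C^\infty(\Omega)$.

\begin{prop}\label{flatlwp}
Let $K \subset \Omega$ be compact and let $N_0 > 0$. There is $\tau = \tau(K,N_0) > 0$ such that the following holds for every integer $k \geq 2$. Each $W_0 \in H^k$ with values in $K$ and $\|W_0\|_{H^2} \leq N_0$ generates a solution $W \in C([0,\tau]; H^k)$ of \eqref{flat}, and the map $W_0 \mapsto W$ is continuous in these spaces. Moreover, solutions of \eqref{flat} are unique on any time interval.
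\end{prop}

\begin{prop}\label{increment}
Let $W$ be a smooth solution of \eqref{flat} on a compact interval $I$ with $|I| \leq 1$. Suppose that $W$ takes values in a compact set $K \subset \Omega$ and that $\|Q\|_{L^\infty L^2} \leq R$. Then
$$|E(t) - E(t')| \leq C(K,R) \, N^{\frac32} (\log N)^{\frac92}, \qquad t, t' \in I.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{lwp}]
The time $\tau$ does not depend on $k$. Iterating Proposition \ref{flatlwp} therefore gives the statement of the theorem for \eqref{flat}. It also shows that $W$ can be continued as long as its values stay in a compact subset of $\Omega$ and $\|W\|_{H^2}$ stays bounded. Proposition \ref{reduction} transfers the statement to \eqref{qkdv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{equiv} we may work with $W$. Approximating the data and using continuous dependence, we extend Proposition \ref{increment} to all solutions. Since
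$$\|Q\|_{L^4}^4 \lesssim \|Q\|_{L^2}^3 \|Q_y\|_{L^2},$$
there is $C_0 = C_0(K,R)$ such that $\EE(t) = E(t) + C_0$ satisfies $\EE(t) \approx (2 + \|Q_y(t)\|_{L^2})^2$.

Fix $0 < \delta < \frac14$. Let $I = [t_0,t_1] \subset [0,T)$ have length at most $1$, and let $M = \sup_I \EE$. Proposition \ref{increment} gives
$$M \leq \EE(t_0) + C M^{1-\delta}.$$
As $\EE \gtrsim 1$, Young's inequality first yields $M \lesssim \EE(t_0)$. Inserting this on the right hand side and using concavity, we get $M^\delta \leq \EE(t_0)^\delta + C$. Iteration gives
$$\EE(t)^\delta \leq \EE(0)^\delta + C(1+t),$$
which is \eqref{growth} with $2 + \eps = 1/(2\delta)$.

If $T < \infty$, then $Q$ is bounded in $H^1$ on $[0,T)$. Hence $UQ$ is bounded in $L^2$, and so is $W$ by \eqref{flat}. Thus $\|W\|_{H^2}$ is bounded and the solution continues past $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By approximation, every solution of \eqref{ham} conserves $\HH$ and $\MM$. On a compact subset of $\OO$ we have $\kappa \gtrsim 1$ and $|F(z)| \lesssim z^2$. Hence $\|v(t)\|_{H^1}$ is bounded, and Theorem \ref{main} applies.
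\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
In case $(i)$, let $m = \|v(t)\|_{L^\infty}$ and suppose that $m \geq 1$. Conservation of $\HH$ and $\MM$ gives $\int \kappa v_x^2 \, dx \lesssim m^\theta$. Since $\beta > -4$,
$$m^{2 + \frac{\beta}{2}} \lesssim \int |v| \sqrt{\kappa} \, |v_x| \, dx \leq \|v\|_{L^2} \left( \int \kappa v_x^2 \, dx \right)^{\frac12} \lesssim m^{\frac{\theta}{2}}.$$
As $\theta < 4 + \beta$, this bounds $m$ uniformly in time.

In case $(ii)$, suppose there is a first time at which $v$ attains one of the values $z_\pm$. Since $v$ vanishes at both ends of the line, at that time
$$\HH + \omega \MM \geq \int \sqrt{2 \kappa(v) F_\omega(v)} \, |v_x| \, dx \geq 2 \min_\pm \left| \int_0^{z_\pm} \sqrt{2 \kappa F_\omega} \, dz \right|,$$
a contradiction. For the last statement, fix any $z_\pm$ and choose $\omega$ so that $F_\omega(z) \geq z^2$ on $[z_-,z_+]$. Then $(ii)$ holds once $\|v_0\|_{H^1}$ is small.
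\end{proof}

\section{Integrating the Dispersion Coefficient}\label{sec:integrate}

In this section we prove Proposition \ref{reduction}. Write
$$D = a \partial_x, \qquad w = \Phi(v), \qquad q = Dw, \qquad \ell = \log a.$$
We regard $a$ and $\ell$ as functions of $w$, so that $\ell' = \kappa'/(3\kappa\Phi')$. Primes on $\kappa$ and $\Phi$ still refer to the variable $v$.

Smooth functions of $v$ and $v_x$ are multipliers on $H^1$ and $H^{-1}$ when $v \in H^2$. The identities below therefore hold in $H^{-1}$, as one checks by mollifying $v$ in $x$.

\subsection{Vector field identities}

\begin{lem}\label{weq}
There exist $c_0, d_0 \in C^\infty(\Omega)$ such that \eqref{qkdv} is equivalent to
$$w_t + \NN = 0, \qquad \NN = D^2 q - \ell' q Dq + c_0(w) q^3 + d_0(w) q.$$
\end{lem}

\begin{proof}
Write $\simeq$ for equality modulo $v_x^3$ times a smooth function of $v$. Then
$$D^3 v \simeq \kappa v_{xxx} + \tfrac43 \kappa' v_x v_{xx}, \qquad Dv \, D^2 v \simeq \kappa v_x v_{xx},$$
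and
$$D^2 q \simeq \Phi' D^3 v + 3 \Phi'' Dv \, D^2 v, \qquad \ell' q Dq \simeq \tfrac13 \Phi' \kappa' v_x v_{xx}.$$
By \eqref{Phi}, $\kappa' + 3\kappa \Phi''/\Phi' = b_1$. Therefore
$$D^2 q - \ell' q Dq \simeq \Phi' \left( \kappa v_{xxx} + b_1 v_x v_{xx} \right).$$
Now multiply \eqref{qkdv} by $\Phi'$ and substitute $v_x = q/(a\Phi')$ in the remaining terms.
\end{proof}

Define functions on $\Omega$ by
\begin{gather*}
h = \tfrac12 (\ell'' + (\ell')^2), \qquad d_1(z) = \int_0^z \ell' d_0, \\
\gamma = h' + \ell' c_0, \qquad c = c_0 - h, \qquad d = d_0 + d_1,
\end{gather*}
and set
\begin{equation}\label{Ydef}
Y = \ell' Dq - h q^2 + d_1 + B, \qquad B = \int_{-\infty}^x \gamma q^3 \, \frac{dx'}{a}.
\end{equation}

\begin{lem}\label{Ylem}
For every $w \in H^2$ with values in $\Omega$,
\begin{equation}\label{Yid}
DY = \ell' \NN, \qquad \NN + Yq = D^2 q + (cq^2 + d + B) q.
\end{equation}
\end{lem}

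\begin{proof}
We have $D(\ell' Dq) = \ell' D^2 q + \ell'' q Dq$ and $D(hq^2) = 2h q Dq + h' q^3$, so
$$D(\ell' Dq - hq^2) = \ell' D^2 q - (\ell')^2 q Dq - h' q^3.$$
Adding $Dd_1 = \ell' d_0 q$ and $DB = \gamma q^3$ gives the first identity. In the second, the two terms $\mp \ell' q Dq$ cancel.
\end{proof}

\subsection{The change of variables}

The coordinate change will have limited regularity in time, so we record the chain rule we need. Let $y(t,x)$ be continuous, with
$$y_x \in C(I; H^1_{loc}), \qquad y_x \approx 1, \qquad y_t \in C(I; L^2_{loc}).$$
For a function $f$, define $f^\flat$ by $f^\flat(t,y(t,x)) = f(t,x)$. Extend this to $H^{-1}_{loc}$ by $\langle f^\flat, \psi \rangle = \langle f, y_x \psi(y) \rangle$. Then $\partial_y f^\flat = (f_x/y_x)^\flat$ for $f \in L^2_{loc}$.

\begin{lem}\label{chain}
If $f \in C(I; H^1_{loc})$ and $f_t \in C(I; H^{-1}_{loc})$, then $\partial_t f^\flat = (f_t - y_t f_x / y_x)^\flat$.
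\end{lem}

\begin{proof}
The claim is that, for every test function $\psi(t,y)$,
$$\iint f \, \psi_t(t,y) \, y_x \, dx dt = -\int \langle f_t, y_x \psi(t,y) \rangle \, dt + \iint f_x y_t \, \psi(t,y) \, dx dt.$$
If $f$ and $y$ are mollified in $x$ with a nonnegative kernel, this is the classical chain rule. As the mollification is removed, $y_x \psi(t,y)$ converges in $C_t H^1$ with bounded support, $f_t$ converges in $C_t H^{-1}_{loc}$, and $f_x$, $y_t$ converge in $C_t L^2_{loc}$. So each term converges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
\emph{Step 1. From $v$ to $W$.} By Lemma \ref{weq} and \eqref{Yid},
$$\partial_t (a^{-1}) = a^{-1} \ell' \NN = \partial_x Y.$$
Thus
\begin{equation}\label{ydef}
y(t,x) = \int_0^x \frac{dx'}{a(w(0,x'))} + \int_0^t Y(t',x) \, dt'
\end{equation}
satisfies $y_x = 1/a$ and $y_t = Y$. Let $W = w^\flat$. Then $D$ becomes $\partial_y$, and the two definitions of $B$ agree. By Lemma \ref{chain}, $W_t = -(\NN + Yq)^\flat$. In view of \eqref{Yid}, this is \eqref{flat}. Applying Lemma \ref{chain} to $f = x$, we also see that the inverse map $x(t,y)$ satisfies
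\begin{equation}\label{xeq}
x_y = a, \qquad x_t = -aY, \qquad x(0,0) = 0.
\end{equation}

\emph{Step 2. From $W$ to $v$.} Given a solution of \eqref{flat}, define $\NN$ and $Y$ by the same formulas, with $\partial_y$ in place of $D$ and $dy$ in place of $dx/a$. The identities \eqref{Yid} still hold, and \eqref{flat} reads $W_t + YQ + \NN = 0$. Hence
$$\partial_t a + \partial_y (aY) = a \left( \ell' W_t + \ell' YQ + Y_y \right) = 0.$$
So \eqref{xeq} has a unique solution, given by a formula like \eqref{ydef}. Define $w(t,x(t,y)) = W(t,y)$. Lemma \ref{chain}, with the roles of $x$ and $y$ exchanged, gives $w_t + \NN = 0$ and $y_t = Y$. The two constructions are thus inverse to each other.

\emph{Step 3. Continuity.} For $j \leq k$ we have $\partial_y^j W = (D^j w)^\flat$, and $v \mapsto D^j w$ is continuous from $H^k$ to $L^2$. Also $v \mapsto Y$ is continuous from $H^2$ to $L^2_{loc}$. Suppose that $v^n \to v$ in $C([0,T]; H^k)$. Then the maps $y^n(t,\cdot)$ are uniformly bilipschitz, and by \eqref{ydef} they converge locally uniformly in $(t,x)$, as do their inverses. Composition with such maps is uniformly bounded on $L^2$. It is also strongly continuous, as one sees by testing on $C_c(\R)$. This shows that $W \in C([0,T]; H^k)$ and that $W^n \to W$ in this space. The inverse map and the map on data are treated in the same way.

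The first two relations in \eqref{equiv} are immediate. For the third, use that $D^2 w = a^2 \Phi' v_{xx} + O(v_x^2)$ and $\|v_x\|_{L^4}^2 \lesssim R^{3/2} \|v_{xx}\|_{L^2}^{1/2}$.
\end{proof}

\section{Strichartz and Local Smoothing Estimates}\label{sec:linear}

In this section we consider functions $Z \in C(I; L^2)$ solving
\begin{equation}\label{airy}
Z_t + Z_{yyy} = G_y
\end{equation}
on an interval with $|I| \leq 1$. We use the standard bounds for the Airy group \cite{KPV91}: for dyadic $\lambda \geq 2$ and $(p,r) = (4,\infty)$ or $(8,4)$,
\begin{equation}\label{free}
\begin{gathered}
\|e^{-t\partial_y^3} S_\lambda f\|_{L^p(\R; L^r)} \lesssim \lambda^{-\frac1p} \|S_\lambda f\|_{L^2}, \\
\|e^{-t\partial_y^3} S_\lambda \partial_y f\|_{L^\infty} \lesssim \lambda^{\frac12} |t|^{-\frac12} \|f\|_{L^1}.
\end{gathered}
\end{equation}

\subsection{Strichartz estimates}

\begin{lem}\label{str}
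Let $Z$ solve \eqref{airy}.
\begin{enumerate}[i)]
\item If $G = G_1 + G_2$, $\lambda \geq 2$ and $0 < \eps \leq 1$, then
$$\|S_\lambda Z\|_{L^4 L^\infty} \lesssim \eps^{-\frac14} \|Z\|_{L^\infty L^2} + \eps^{\frac12} \left( \|G_1\|_{L^4 L^1} + \|G_2\|_{L^4 L^2} \right).$$
\item We have
$$\|Z\|_{L^2 L^4} \lesssim |I|^{\frac38} \left( \|Z\|_{L^\infty L^2} + \|G\|_{L^\infty L^2} \right).$$
\end{enumerate}
\end{lem}

\begin{proof}
For $(i)$, divide $I$ into $O(\lambda/\eps)$ intervals $J$ of length at most $\eps/\lambda$. On each of them use Duhamel's formula and \eqref{free}, with Young's inequality in time for $G_1$ and H\"older's inequality for $G_2$:
\begin{align*}
\|S_\lambda Z\|_{L^4(J; L^\infty)} \lesssim \ &\lambda^{-\frac14} \|Z\|_{L^\infty L^2} + (\lambda |J|)^{\frac12} \|G_1\|_{L^4(J; L^1)} \\
&+ (\lambda |J|)^{\frac34} \|G_2\|_{L^4(J; L^2)}.
\end{align*}
It remains to sum the fourth powers.

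For $(ii)$, let $\lambda \geq 2$ and divide $I$ into $\lambda$ intervals $J$ of equal length. On $J$, start Duhamel's formula at a time where $\|S_\lambda Z\|_{L^2}$ is smallest. By H\"older's inequality and \eqref{free},
\begin{align*}
\|S_\lambda Z\|_{L^2(J; L^4)} &\leq |J|^{\frac38} \|S_\lambda Z\|_{L^8(J; L^4)} \\
&\lesssim |J|^{\frac38} \lambda^{-\frac18} \left( |J|^{-\frac12} \|S_\lambda Z\|_{L^2(J; L^2)} + \lambda |J|^{\frac12} \|S_\lambda G\|_{L^2(J; L^2)} \right) \\
&\leq |I|^{-\frac18} \left( \|S_\lambda Z\|_{L^2(J; L^2)} + \|S_\lambda G\|_{L^2(J; L^2)} \right).
\end{align*}
Bernstein's inequality handles $S_1 Z$. Now sum the squares over $J$ and $\lambda$, using the Littlewood-Paley inequality $\|Z\|_{L^4}^2 \lesssim \sum_\lambda \|S_\lambda Z\|_{L^4}^2$. This gives the bound $|I|^{-1/8} (\|Z\|_{L^2 L^2} + \|G\|_{L^2 L^2})$, which implies $(ii)$.
\end{proof}

\subsection{Local smoothing between separated frequencies}

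\begin{lem}\label{bil}
Let $\lambda, \Lambda \geq 1$ and $m_1, m_2 > 0$. For $i = 1, 2$, let $(Z_i, G_i)$ solve \eqref{airy}, with both functions having frequency support in a set $\omega_i \subset [-2\lambda, 2\lambda]$, and with
$$\|Z_i\|_{L^\infty L^2} \leq m_i, \qquad \|G_i\|_{L^1 L^2} \leq \Lambda m_i.$$
If $\big| |\xi_1| - |\xi_2| \big| \geq \lambda/50$ on $\omega_1 \times \omega_2$, then
$$\|Z_1 Z_2\|_{L^2 L^2} \lesssim \Lambda^{\frac12} \lambda^{-\frac12} m_1 m_2.$$
\end{lem}

\begin{proof}
On $\omega_1 \times \omega_2$, the map $(\xi_1,\xi_2) \mapsto (\xi_1 + \xi_2, \xi_1^3 + \xi_2^3)$ is at most two-to-one, and its Jacobian is $3|\xi_1^2 - \xi_2^2| \gtrsim \lambda^2$. So by Plancherel's theorem, if $f_i$ has frequency support in $\omega_i$,
$$\|e^{-t\partial_y^3} f_1 \cdot e^{-t\partial_y^3} f_2\|_{L^2(\R^2)} \lesssim \lambda^{-1} \|f_1\|_{L^2} \|f_2\|_{L^2}.$$
Divide $I$ into $O(\lambda \Lambda)$ intervals $J$ on which $\lambda \|G_i\|_{L^1(J; L^2)} \leq m_i$ for both $i$. Duhamel's formula and Minkowski's inequality give $\|Z_1 Z_2\|_{L^2(J; L^2)} \lesssim \lambda^{-1} m_1 m_2$. Summing the squares proves the lemma.
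\end{proof}

\section{The Energy Estimate}\label{sec:energy}

In this section we prove Proposition \ref{increment}. We keep its hypotheses, and allow implicit constants to depend on $K$ and $R$.

\subsection{The modified energy}

\begin{lem}\label{identity}
There exist $g_5, g_7 \in C^\infty(\Omega)$ such that
$$\frac{dE}{dt} = \int -(2c' + 9\gamma) Q^3 Q_y^2 - 5d' Q Q_y^2 + g_5(W) Q^5 + g_7(W) Q^7 \, dy.$$
\end{lem}

\begin{proof}
Write $\equiv$ for equality modulo integrals of $g(W) Q^5$ and $g(W) Q^7$ with $g$ smooth. Integration by parts shows that the integrals of $g(W) Q^3 Q_y$ and $g(W) Q^5 Q_y$ are of this form, and that
\begin{equation}\label{ibp}
\int c Q^2 Q_y Q_{yy} = -\int c Q Q_y^3 - \frac12 \int c' Q^3 Q_y^2, \qquad \int c' Q^4 Q_{yy} \equiv -4 \int c' Q^3 Q_y^2.
\end{equation}

By \eqref{Qeq},
$$\frac{d}{dt} \int Q_y^2 = -2 \int Q_y (UQ)_{yy} = -\int \left( 3 U_y Q_y^2 + 2 U_{yy} Q Q_y \right).$$
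Differentiating \eqref{Uy},
$$U_{yy} = 2cQQ_{yy} + 2cQ_y^2 + (2c' + 3\sigma) Q^2 Q_y + \sigma' Q^4 + d' Q_y + d'' Q^2.$$
Substituting and then using \eqref{ibp}, we obtain
\begin{align*}
\frac{d}{dt} \int Q_y^2 &\equiv -\int \left( 10 c Q Q_y^3 + 4c Q^2 Q_y Q_{yy} + (4c' + 9\sigma) Q^3 Q_y^2 + 5d' Q Q_y^2 \right) \\
&= -\int \left( 6c Q Q_y^3 + (2c' + 9\sigma) Q^3 Q_y^2 + 5d' Q Q_y^2 \right).
\end{align*}

For the correction, use $W_t = -Q_{yy} - UQ$ and \eqref{Qeq}. The terms containing $U$ contribute
$$-\int U (cQ^4)_y - 4 \int c U_y Q^4 = -3 \int c U_y Q^4 \equiv 0.$$
Therefore
\begin{align*}
\frac{d}{dt} \int c Q^4 &\equiv -\int \left( c' Q^4 Q_{yy} + 4c Q^3 Q_{yyy} \right) = \int \left( 3c' Q^4 Q_{yy} + 12 c Q^2 Q_y Q_{yy} \right) \\
&\equiv -\int \left( 12 c Q Q_y^3 + 18 c' Q^3 Q_y^2 \right).
\end{align*}
The quartic terms cancel in $dE/dt$, and $2c' + 9\sigma - 9c' = 2c' + 9\gamma$.
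\end{proof}

\subsection{Estimates on the source}

We have
\begin{equation}\label{ptwise}
\|Q\|_{L^\infty} \lesssim N^{\frac12}, \qquad \|cQ^3\|_{L^1} + \|B\|_{L^\infty} \lesssim \|Q\|_{L^3}^3 \lesssim \|Q\|_{L^\infty}.
\end{equation}
Together with \eqref{Uy}, this gives at each time
$$\|UQ\|_{L^2} \lesssim 1 + \|Q\|_{L^\infty}^2, \qquad \|(UQ)_y\|_{L^2} \lesssim (1 + \|Q\|_{L^\infty}^2) N.$$
Hence
\begin{equation}\label{source}
\|UQ\|_{L^1 L^2} \lesssim A^2, \qquad \|(UQ)_y\|_{L^1 L^2} \lesssim A^2 N.
\end{equation}

\begin{lem}\label{Abound}
We have $A \lesssim (\log N)^{3/2}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{str}$(i)$ to \eqref{Qeq}, with $G_1 = -cQ^3$ and $G_2 = -(d + B)Q$. By \eqref{ptwise},
$$\|S_\lambda Q\|_{L^4 L^\infty} \lesssim \eps^{-\frac14} + \eps^{\frac12} A.$$
We use this for the $O(\log N)$ dyadic frequencies $2 \leq \lambda \leq N^2$. The remaining frequencies contribute $O(1)$ to $\|Q\|_{L^\infty}$, by Bernstein's inequality and \eqref{elem}. Thus
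$$A \leq C \log N \, \big( \eps^{-\frac14} + \eps^{\frac12} A \big),$$
and we may assume $C \geq 1$. Since $A$ is finite, choosing $\eps = (2C \log N)^{-2}$ proves the lemma.
\end{proof}

\subsection{Terms of odd degree}

\begin{prop}\label{odd}
Let $\Gamma \in C^\infty(\Omega)$ and $n \in \{1,3\}$. Then
$$\left| \int_I \int \Gamma(W) Q^n Q_y^2 \, dy dt \right| \lesssim A^3 N^{\frac32}.$$
\end{prop}

\begin{proof}
\emph{Step 1. Decomposition.} Let $f_1 = f_2 = Q_y$ and $f_i = Q$ for $3 \leq i \leq n+2$. Telescoping,
$$\prod_i f_i = \prod_i S_{\leq 1} f_i + \sum_{\lambda \geq 2} \sum_j \Big( \prod_{i<j} S_{\leq \lambda/2} f_i \Big) (S_\lambda f_j) \Big( \prod_{i>j} S_{\leq \lambda} f_i \Big).$$
The first product contributes $O(1)$ by Bernstein's inequality. Fix $\lambda$ and $j$, and split each factor into $O(1)$ pieces by a smooth partition of unity in frequency. We are left with products $u_1 \cdots u_{n+2}$, where $u_i = P_i f_i$ and $P_i$ is a multiplier whose kernel is $O(1)$ in $L^1$. Its symbol is supported in an interval $\omega_i \subset [-2\lambda, 2\lambda]$ of length at most $\lambda/100$, and $|\xi| \geq \lambda/2$ on $\omega_j$.

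Let $m_1 = m_2 = m = \min(\lambda, N)$, and $m_i = 1$ for $i \geq 3$. Each $u_i$ solves \eqref{airy} with a source $G_i$, which is $-P_i (UQ)_y$ for $i \leq 2$ and $-P_i(UQ)$ for $i \geq 3$. By \eqref{source} and the frequency localization,
\begin{equation}\label{pieces}
\|u_i\|_{L^\infty L^2} \lesssim m_i, \qquad \|G_i\|_{L^1 L^2} \lesssim A^2 m_i, \qquad \|u_i\|_{L^4 L^\infty} \lesssim A \ \text{ for } i \geq 3.
\end{equation}
We will show that
\begin{equation}\label{goal}
\left| \int_I \int \Gamma(W) u_1 \cdots u_{n+2} \, dy dt \right| \lesssim A^3 \lambda^{-\frac12} m^2.
\end{equation}
This suffices, since $\sum_\lambda \lambda^{-1/2} \min(\lambda,N)^2 \lesssim N^{3/2}$. Fix points $\zeta_i \in \omega_i$.

\emph{Step 2. Separated velocities.} Suppose that $\big| |\zeta_i| - |\zeta_1| \big| \geq \lambda/25$ for some $i$. Then Lemma \ref{bil} applies to $u_1$ and $u_i$ with $\Lambda \approx A^2$, and
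$$\|u_1 u_i\|_{L^2 L^2} \lesssim A \lambda^{-\frac12} m_1 m_i.$$
Either one or three factors remain, and $u_2$ is the only one which can have index less than $3$. Place the remaining factor of smallest index in $L^\infty L^2$, and the other two, if present, in $L^4 L^\infty$. Their product is then bounded in $L^2 L^2$, and \eqref{pieces} gives \eqref{goal}.

\emph{Step 3. Nearly equal velocities.} Suppose instead that $\big| |\zeta_i| - |\zeta_1| \big| < \lambda/25$ for all $i$. Taking $i = j$ shows that $|\zeta_1| \geq \frac{23}{50} \lambda$. Every $\xi_i \in \omega_i$ lies within $\lambda/20$ of one of $\pm \zeta_1$. As $n + 2$ is odd and at most $5$, the sum $\sum_i \xi_i$ lies within $\lambda/4$ of an odd multiple of $\zeta_1$. In particular $|\sum_i \xi_i| \geq \lambda/5$.

It follows that $S_{\leq \lambda/16} \Gamma(W)$ does not contribute to the integral in \eqref{goal}. By \eqref{elem},
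$$\|(1 - S_{\leq \lambda/16}) \Gamma(W)\|_{L^\infty} \lesssim \lambda^{-\frac12} \|\Gamma'(W) Q\|_{L^2} \lesssim \lambda^{-\frac12}.$$
Placing $u_1$ and $u_2$ in $L^\infty L^2$ and the other factors in $L^4 L^\infty$, we obtain \eqref{goal} again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{increment}]
We may assume that $I$ has endpoints $t$ and $t'$. Integrate Lemma \ref{identity} over $I$. The first two terms are $O(A^3 N^{3/2})$ by Proposition \ref{odd}. By \eqref{ptwise}, the other two are bounded by
$$\int_I \|Q\|_{L^\infty}^3 + \|Q\|_{L^\infty}^5 \, dt \lesssim A^3 N.$$
Lemma \ref{Abound} completes the proof.
\end{proof}

\section{Local Well-Posedness}\label{sec:local}

In this section we prove Proposition \ref{flatlwp}.

\subsection{Estimates for differences}

\begin{lem}\label{lip}
Let $K \subset \Omega$ be compact and let $N_1 > 0$. There is $\tau_0 = \tau_0(K,N_1) > 0$ with the following property. If $W$ and $\tilde W$ are solutions of \eqref{flat} on $[0,T]$, $T \leq \tau_0$, with values in $K$ and $H^2$ norms at most $N_1$, then
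$$\|W - \tilde W\|_{L^\infty H^1} \leq 2 \|W(0) - \tilde W(0)\|_{H^1}.$$
\end{lem}

\begin{proof}
Implicit constants here depend on $K$ and $N_1$. Let $V = W - \tilde W$ and $Z = V_y$. Then
\begin{equation}\label{diff}
V_t + V_{yyy} = -(\alpha_1 Z + \alpha_0),
\end{equation}
where
\begin{align*}
\alpha_1 &= c(W) (Q^2 + Q \tilde Q + \tilde Q^2) + d(W) + B, \\
\alpha_0 &= (c(W) - c(\tilde W)) \tilde Q^3 + (d(W) - d(\tilde W)) \tilde Q + (B - \tilde B) \tilde Q.
\end{align*}
Since $Q$ and $\tilde Q$ are bounded in $H^1$,
$$\|B - \tilde B\|_{L^\infty} + \|(B - \tilde B)_y\|_{L^2} \lesssim \|\gamma(W) Q^3 - \gamma(\tilde W) \tilde Q^3\|_{L^1 \cap L^2} \lesssim \|V\|_{H^1}.$$
By the Leibniz rule and Sobolev embedding, it follows that
$$\|\alpha_1\|_{L^\infty} + \|\partial_y \alpha_1\|_{L^2} \lesssim 1, \qquad \|\alpha_0\|_{H^1} \lesssim \|V\|_{H^1}.$$

The right hand side of \eqref{diff} lies in $C_t H^1$, and the Airy group is unitary on $H^1$. Therefore
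\begin{equation}\label{diffenergy}
\frac{d}{dt} \|V\|_{H^1}^2 = -\int 2(\alpha_1 Z + \alpha_0) V + (\partial_y \alpha_1) Z^2 + 2(\partial_y \alpha_0) Z \, dy \lesssim \|V\|_{H^1}^2 + \|Z\|_{L^4}^2.
\end{equation}
The function $Z$ solves \eqref{airy} with $G = -(\alpha_1 Z + \alpha_0)$. For $T \leq 1$, Lemma \ref{str}$(ii)$ thus gives $\|Z\|_{L^2 L^4}^2 \lesssim T^{3/4} \|V\|_{L^\infty H^1}^2$. Integrating \eqref{diffenergy},
$$\|V\|_{L^\infty H^1}^2 \leq \|V(0)\|_{H^1}^2 + C T^{\frac34} \|V\|_{L^\infty H^1}^2,$$
and the lemma follows for $\tau_0$ small.
\end{proof}

\subsection{Uniform bounds for smooth solutions}

We obtain higher regularity by estimating the time derivative, as in Kato \cite{Ka}.

\begin{lem}\label{uniform}
Let $K \subset \Omega$ be compact and let $N_0 > 0$. There are $\tau > 0$ and a compact set $K' \subset \Omega$ with the following property. Each $W_0 \in \bigcap_m H^m$ with values in $K$ and $\|W_0\|_{H^2} \leq N_0$ generates a smooth solution on $[0,\tau]$, with values in $K'$ and $\|W\|_{L^\infty H^2} \leq 3N_0$. Moreover,
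\begin{equation}\label{tame}
\|W\|_{L^\infty H^m} \leq C_m \|W_0\|_{H^m}, \qquad m \geq 4.
\end{equation}
The constant $C_4$ depends only on $K$ and $N_0$. For $m \geq 5$, $C_m$ also depends on $\|W_0\|_{H^4}$.
\end{lem}

\begin{proof}
Choose $K'$ containing $K$ in its interior, and let $\tau \leq \tau_0(K', 4N_0)$. Suppose that the smooth solution given by Proposition \ref{smooth} exists on $[0,T]$, $T \leq \tau$, with values in $K'$ and $\|W\|_{L^\infty H^2} \leq 4N_0$.

Equation \eqref{flat} is invariant under translations in $y$ and $t$. Apply Lemma \ref{lip} to compare $W$ with $0$ and with its translates, and take limits of difference quotients. This gives
$$\|f(t)\|_{H^1} \leq 2 \|f(0)\|_{H^1} \qquad \text{for } f = W, \ W_y, \ W_t.$$
The first two bounds imply $\|W\|_{L^\infty H^2} \leq 3N_0$. Since $\|UQ\|_{H^1} \lesssim \|W\|_{H^2}$, the third bound and the equation imply \eqref{tame} for $m = 4$. For $m \geq 5$ it then follows from \eqref{classical} and Gronwall's inequality.

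Lastly, $\|W_t\|_{H^{-1}} \lesssim 1$, so $\|W(t) - W_0\|_{L^\infty} \lesssim t^{1/2}$ by \eqref{elem}. For $\tau$ small, $W$ therefore takes values in a compact subset of the interior of $K'$. A continuity argument based on Proposition \ref{smooth} extends the solution and these bounds to $[0,\tau]$.
\end{proof}

\subsection{Rough data}

We finish with the argument of Bona-Smith \cite{BS}, in the frequency envelope form described in \cite{IT}.

\begin{proof}[Proof of Proposition \ref{flatlwp}]
Uniqueness follows by iterating Lemma \ref{lip}.

For $j \geq j_0(K,N_0)$, the functions $S_{\leq 2^j} W_0$ take values in a fixed compact subset of $\Omega$ and have $H^2$ norm at most $N_0$. Let $W^j$ be the corresponding solutions. By Lemma \ref{uniform}, they exist on a common interval $[0,\tau]$, independent of $k$, and we may take $\tau$ small enough for Lemma \ref{lip} to apply. Set
$$m = \max(4, k+1), \qquad e_j = \sum_{i \geq 0} 2^{-|i-j|/2} \|S_{2^i} W_0\|_{H^k}.$$
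Then $(e_j) \in \ell^2$. Lemma \ref{lip} and \eqref{tame} give
$$\|W^{j+1} - W^j\|_{L^\infty H^1} \lesssim 2^{-(k-1)j} e_j, \qquad \|W^{j+1} - W^j\|_{L^\infty H^m} \lesssim 2^{(m-k)j} e_j,$$
uniformly for $W_0$ in a bounded subset of $H^k$. Using the first bound for $i \leq j$ and the second for $i > j$,
$$\|S_{2^i} (W^{j+1} - W^j)\|_{L^\infty H^k} \lesssim 2^{-|i-j|} e_j.$$
By Young's inequality for sequences, $W^j$ converges in $C([0,\tau]; H^k)$, and its limit $W$ satisfies
\begin{equation}\label{tail}
\|W - W^j\|_{L^\infty H^k}^2 \lesssim \sum_{l \geq j} e_l^2.
\end{equation}
The limit is a solution with data $W_0$.

The right hand side of \eqref{tail} tends to zero uniformly for $W_0$ in a compact subset of $H^k$. For fixed $j$, the map $W_0 \mapsto W^j$ is continuous into $C([0,\tau]; H^k)$, by interpolation between Lemma \ref{lip} and \eqref{tame}. Hence $W_0 \mapsto W$ is continuous.
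\end{proof}

\appendix

\section{Smooth Solutions}

For completeness, we give the classical energy argument for \eqref{flat}.

\begin{prop}\label{smooth}
Let $W_0 \in \bigcap_m H^m$ take values in a compact set $K \subset \Omega$. Then \eqref{flat} has a smooth solution on an interval whose length depends only on $K$ and $\|W_0\|_{H^3}$. Every smooth solution with values in $K$ satisfies
\begin{equation}\label{classical}
\frac{d}{dt} \|W\|_{H^m}^2 \leq C(m, K, \|W\|_{H^3}) \, \|W\|_{H^m}^2, \qquad m \geq 3.
\end{equation}
\end{prop}

\begin{proof}
Implicit constants may depend on $m$, $K$ and $\|W\|_{H^3}$. We have
$$\alpha_y = 6cQQ_y + (3c' + \gamma) Q^3 + d'Q.$$
The Moser product and composition estimates give $\|\alpha_y\|_{L^\infty} \lesssim 1$ and
$$\|\alpha_y\|_{H^{m-2}} + \|\sigma Q^4 + d'Q^2\|_{H^{m-1}} \lesssim \|W\|_{H^m}.$$
The Moser commutator estimate then gives
$$\|[\partial_y^{m-1}, \alpha] Q_y\|_{L^2} \lesssim \|\alpha_y\|_{L^\infty} \|Q_y\|_{H^{m-2}} + \|\alpha_y\|_{H^{m-2}} \|Q_y\|_{L^\infty} \lesssim \|W\|_{H^m}.$$
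So by \eqref{Uy}, $\partial_y^m (UQ) - \alpha \, \partial_y^{m+1} W$ is $O(\|W\|_{H^m})$ in $L^2$. Pairing with $\partial_y^m W$ and integrating by parts, and using also $\|UQ\|_{L^2} \lesssim \|W\|_{H^1}$, we obtain \eqref{classical}.

For existence, add $\nu W_{yyyy}$ to the left hand side of \eqref{flat}, with $0 < \nu \leq 1$. The map $W \mapsto UQ$ is locally Lipschitz from $H^m$ to $H^{m-1}$, so the contraction principle gives a smooth local solution $W^\nu$. The new term has a favorable sign, and \eqref{classical} holds uniformly in $\nu$. Also $\|W^\nu_t\|_{H^{-1}} \lesssim 1$, so by \eqref{elem} the values of $W^\nu$ stay near $K$ for a uniform time. Thus the $W^\nu$ exist on a common interval of the stated length, and are bounded there in every $H^m$.

The difference $W^\nu - W^{\nu'}$ solves \eqref{diff} with an additional source which is $O(\nu + \nu')$ in $H^1$. Now $\partial_y \alpha_1$ is bounded in $L^\infty$, so the identity in \eqref{diffenergy} and Gronwall's inequality show that $W^\nu$ is Cauchy in $C_t H^1$ as $\nu \to 0$. By interpolation it converges in every $C_t H^m$, and the limit is a smooth solution.
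\end{proof}

\end{document}
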